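# Integral solutions of the boundary qKZ equations for the eight-vertex model with arbitrary boundary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshetikhin, Stokman and Vlaar solved the boundary quantum Knizhnik–Zamolodchikov (qKZ) equations for the six-vertex R-matrix with diagonal K-matrices. We solve them for the eight-vertex R-matrix with the general K-matrix at both ends, for any number $N$ of sites and with no relation among the parameters. The solutions are explicit elliptic hypergeometric integrals, and for generic parameters $2^N$ of them form a basis. A limit gives an integral solution for the six-vertex model with general non-diagonal K-matrices.

## 1. Introduction

**Known results.** The boundary qKZ equations are due to Cherednik [Ch]. The best results I know on their solutions are the following.

* *Six-vertex R-matrix, diagonal K-matrices.* The main theorem of [RSV1] gives solutions as bilateral sums of Bethe vectors. It was extended to higher spin in [RSV2], and a basis of integral solutions was found in [RSV3].
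* *Six-vertex R-matrix, general K-matrices.* Stokman and Vlaar [SV] obtain a solution from the basic hypergeometric function of Koornwinder type, and polynomial solutions under a constraint. There is also a basis of recursively defined power series solutions [St].
* *Eight-vertex R-matrix.* Correlation functions of the half-infinite XYZ chain give special solutions, in which the step is tied to the anisotropy [JKKMW, Ha].

Integral formulas for non-diagonal K-matrices and for elliptic R-matrices are both posed as open problems in the conclusion of [RSV1]. The problem of a basis of integral solutions for other R- and K-matrices is posed in [RSV3, §1.2].

**What is new.** We treat the elliptic R-matrix and non-diagonal K-matrices simultaneously, and we prove completeness. The step, the anisotropy and all six boundary parameters are independent. In particular, we need no constraint of the kind used in the conventional Bethe ansatz for non-diagonal boundaries [Ne, YZ].

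We treat only spin ½. In the six-vertex limit we obtain one solution rather than a basis, and we do not rederive the bilateral sums of [RSV1].

**Method and credit.** We first reduce the equations to a problem for one scalar function, using Baxter's vertex–face relation [Ba]. This step is modelled on the Cherednik–Matsuo correspondence (see [SV]) and on separation of variables (see [FN]).

On a sequence of hyperplanes in parameter space we solve the scalar problem by $M$-fold elliptic Selberg integrals, using one-particle weight functions like those of [FTV]. Such integrals occur as van Diejen eigenfunctions in [AN].

Finally, we make $M$ continuous with Rains' interpolation kernel and his method of comparing Taylor coefficients in the nome [Ra2]. The idea of trading the number of integrations for a parameter of a triangular integral appears in work of Fateev and Litvinov on Liouville theory [FL].

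## 2. The main theorem

### The equations

Let $\omega,\tau$ lie in the upper half-plane $\mathbb H$. Put $e(x)=e^{2\pi ix}$, $p=e(\omega)$ and $q=e(\tau)$. Let $\theta_\alpha(x)=\theta_\alpha(x|\omega)$, $1\le\alpha\le4$, be the Jacobi theta functions, normalized so that $[x]:=\theta_1(x)$ vanishes on $\mathbb Z+\omega\mathbb Z$. A sign $\pm$ inside a function denotes the product over all choices of signs.

Put
$$(S_1,S_2,S_3,S_4)=(1,-\sigma^z,i\sigma^y,\sigma^x),\qquad (d_1,d_2,d_3,d_4)=(1,1,-1,1).$$
For $a\in\mathbb C^3$ put $a_*=a_1+a_2+a_3$ and $\kappa_a(u)=\prod_l[a_l+u]$. Define
$$R(u)=\frac{[\eta]}{2[u+\eta]}\sum_\alpha d_\alpha\frac{\theta_\alpha(u+\eta/2)}{\theta_\alpha(\eta/2)}S_\alpha\otimes S_\alpha,$$
$$\hat K(u;a)=\frac{[2u]}2\sum_\alpha\frac{\theta_\alpha(a_1)\theta_\alpha(a_2)\theta_\alpha(a_3)}{\theta_\alpha(u)}S_\alpha,\qquad K(u;a)=\frac{\hat K(u;a)}{\kappa_a(u)}.$$
These are Baxter's solution of the Yang–Baxter equation [Ba] and the general three-parameter solution of the reflection equation [IK]. They are normalized so that $R(u)R(-u)=1$ and $K(u)K(-u)=1$.

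Let $K^-(u)=K(u;a)$ and $K^+(u)=K(u;b)$, with $a,b\in\mathbb C^3$ arbitrary. The boundary qKZ equations for a meromorphic function $F:\mathbb C^N\to(\mathbb C^2)^{\otimes N}$ are
$$F(z+\tau\mathbf e_r)=A_r(z)F(z),\qquad 1\le r\le N,\tag{1}$$
where, as in [RSV1],
$$\begin{aligned}A_r(z)={}&R_{r,r+1}(z_r-z_{r+1}+\tau)\cdots R_{rN}(z_r-z_N+\tau)\,K^+_r(z_r+\tau/2)\\&\times R_{Nr}(z_N+z_r)\cdots R_{r+1,r}(z_{r+1}+z_r)\,R_{r-1,r}(z_{r-1}+z_r)\cdots R_{1r}(z_1+z_r)\\&\times K_r^-(z_r)\,R_{r1}(z_r-z_1)\cdots R_{r,r-1}(z_r-z_{r-1}).\end{aligned}$$
The case $\operatorname{Im}\tau<0$ reduces to ours by changing the signs of $z,\tau,\eta,a,b$.

Let $s_0$ send $z_1\mapsto-z_1$, let $s_j$ exchange $z_j$ and $z_{j+1}$ for $0<j<N$, and let $s_N$ send $z_N\mapsto\tau-z_N$. With $P$ the flip and $\check R=PR=RP$, define
$$\begin{aligned}(\pi(s_0)F)(z)&=K_1^-(-z_1)F(s_0z),\\(\pi(s_j)F)(z)&=\check R_{j,j+1}(z_j-z_{j+1})F(s_jz),\\(\pi(s_N)F)(z)&=K_N^+(z_N-\tau/2)F(s_Nz).\end{aligned}$$
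By unitarity and the Yang–Baxter and reflection equations, $\pi$ is an action of the affine Weyl group. Put $W_0=\langle s_0,\dots,s_{N-1}\rangle=\mathfrak S_N\ltimes\{\pm1\}^N$.

A function fixed by all $\pi(s_j)$ solves (1). To see this, move $z_r$ to the first place, reflect it, move it to the last place, reflect it, and move it back.

### The integrals

The elliptic gamma function is
$$\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}e(-x)}{1-p^jq^ke(x)}.$$
Put $\gamma=(\omega+\tau-\eta)/2$. For $x\in\mathbb C^n$ put
$$D_n(x)=\prod_{i<j}\Gamma(\pm x_i\pm x_j)^{-1}\prod_i\Gamma(\pm2x_i)^{-1},\qquad T_n(x)=\prod_{i<j}\Gamma(\eta\pm x_i\pm x_j).$$
All integration variables run over $[0,1]$. Set $\mathcal K^{(0)}=1$ and
$$\mathcal K_c^{(n)}(x;w)=\frac{\prod_{i=1}^n\Gamma(c\pm w_n\pm x_i)}{T_n(x)}\int\mathcal K^{(n-1)}_{c-\eta/2}(y;w_1,\dots,w_{n-1})\prod_{j=1}^{n-1}\frac{\prod_{i=1}^n\Gamma(\frac\eta2\pm x_i\pm y_j)}{\Gamma(c+\frac\eta2\pm w_n\pm y_j)}\,D_{n-1}(y)\,dy.$$
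Up to normalization this is Rains' interpolation kernel. For $w\in\mathbb C^N$ define
$$\mathcal I_N(w;c,g)=\int\mathcal K_c^{(N)}(x;w)\prod_{i=1}^N\prod_{l=1}^6\Gamma(g_l\pm x_i)\;T_N(x)D_N(x)\,dx,\tag{2}$$
$$\mathcal S_M(w;\beta)=\int\prod_{i=1}^M\Big(\prod_{l=1}^6\Gamma(\beta_l\pm x_i)\prod_{j=1}^N\Gamma(\gamma\pm w_j\pm x_i)\Big)T_M(x)D_M(x)\,dx.\tag{3}$$
Thus $\mathcal I_N$ is an $N(N+1)/2$-fold integral of a product of gamma functions. Its initial domain is
$$\operatorname{Im}g_l>0,\qquad0<\operatorname{Im}\eta<\operatorname{Im}(\omega+\tau),\qquad|\operatorname{Im}w_j|<\min\big\{\operatorname{Im}(c-\tfrac{N-1}2\eta),\ \operatorname{Im}(\omega+\tau-c-\tfrac\eta2)\big\}.$$
The initial domain of $\mathcal S_M$ is $\operatorname{Im}\beta_l>0$, $\operatorname{Im}\eta>0$, $|\operatorname{Im}w_j|<\operatorname{Im}\gamma$. Both integrals are even in each $w_j$, and both continue meromorphically in all variables (Lemma 1).

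With $(\iota_1,\iota_2,\iota_3)=(1,1,0)$, we attach to the boundary parameters the values
$$4c=2\omega+\tfrac52\tau+(N-1)\eta-a_*-b_*,\qquad g_l=\tfrac\tau2-c-a_l+\iota_l\omega,\qquad g_{3+l}=\tau-c-b_l+\iota_l\omega.\tag{4}$$
The map $(a,b)\mapsto(c,g)$ is a bijection onto the hyperplane $(N-1)\eta+2c+\sum g_l=2\omega+2\tau$.

### The solutions

Let $\phi(x)=(\theta_3(x|2\omega),\theta_2(x|2\omega))^T$, an even function of $x$. Put
$$\Omega_\lambda(z)=\bigotimes_{j=1}^N\phi(\lambda-(N-j)\eta+z_j),\qquad\rho(z)=\prod_j\frac{\kappa_a(z_j)}{[2z_j]}\prod_{i<j}\frac{[z_i+z_j+\eta]}{[z_i+z_j]}.$$
For a scalar function $f$ define
$$\Psi_\lambda[f]=\sum_{\epsilon\in\{\pm1\}^N}\pi(\epsilon)\big(\rho(z)f(-z)\Omega_\lambda(z)\big).\tag{5}$$
From now on $w_j=z_j-\tau/2$.

**Theorem.** Fix $N\ge1$ and $\omega,\tau\in\mathbb H$. Let
$$\Psi=\Psi_\lambda[f],\qquad\lambda=b_*-\tau/2,\qquad f(z)=\mathcal I_N(w;c,g),$$
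with $c,g$ given by (4). For $J\subseteq\{1,\dots,N\}$ put $\mathbf e_J=\sum_{j\in J}\mathbf e_j$ and
$$\Psi^J(z)=\Big(\prod_{j\in J}e(-\nu z_j/\tau)\,\sigma^x_j\Big)\Psi(z+\omega\mathbf e_J),\qquad\nu=(N-1)\eta+a_*+b_*.$$
These are meromorphic functions of $(z,\eta,a,b)\in\mathbb C^N\times\mathbb C^7$.

**(a)** $\Psi$ is fixed by $\pi(s_0),\dots,\pi(s_N)$, and every $\Psi^J$ solves (1).

**(b)** For $(\eta,a,b)$ outside a proper analytic subset $Z\subset\mathbb C^7$, the $2^N$ functions $\Psi^J$ form a basis of the meromorphic solutions of (1) over the field of $\tau\mathbb Z^N$-periodic meromorphic functions.

**(c)** Take any point of $\mathbb C^7$ and any line through it not contained in $Z$. The Laurent coefficients of the $\Psi^J$ along this line span, over the same field, a space containing all solutions of (1) at that point.

**(d)** Suppose that, for an integer $M\ge N$,
$$a_*+b_*=\tau/2+(2M+1-N)\eta.\tag{6}$$
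Then $\mathcal I_N(w;c,g)$ is a multiple of $\mathcal S_M(w;\beta)$, where $\beta_l=g_l+c-\gamma$. The factor is independent of $w$ and is not identically zero.

## 3. Analytic preliminaries

Let $\vartheta(x)=\prod_{k\ge0}(1-p^ke(x))(1-p^{k+1}e(-x))$, which is a constant multiple of $e(x/2)[x]$. Let $\tilde\vartheta$ be the same product with $q$ in place of $p$. We have
$$\Gamma(x+\tau)=\vartheta(x)\Gamma(x),\qquad\Gamma(x)\Gamma(\omega+\tau-x)=1,\qquad\Gamma(x)^{-1}\Gamma(\tau-x)^{-1}=\tilde\vartheta(x),$$
$$\vartheta(\omega-x)=\vartheta(x),\qquad\vartheta(x+\omega)=-e(-x)\vartheta(x).$$
In particular $D_n$ is entire.

We use three published evaluations. Put $\mathsf v_n=2^nn!\,(p;p)_\infty^{-n}(q;q)_\infty^{-n}$.

**(E1)** [Ra1, Corollary 3.2] If $\operatorname{Im}y_k>0$ and $\sum_{k=1}^{2n+4}y_k=\omega+\tau$, then
$$\int D_n(x)\prod_{i,k}\Gamma(y_k\pm x_i)\,dx=\mathsf v_n\prod_{k<l}\Gamma(y_k+y_l).$$

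**(E2)** [Ra1, Theorem 6.1] If $N=0$ and $(2M-2)\eta+\sum\beta_l=\omega+\tau$, then
$$\mathcal S_M=\mathsf v_M\prod_{i=1}^M\Big(\frac{\Gamma(i\eta)}{\Gamma(\eta)}\prod_{k<l}\Gamma((i-1)\eta+\beta_k+\beta_l)\Big).$$

**(E3)** [Ra2, §§2–3]; see also [ARW, §3]. At $c=\gamma$ the interpolation kernel factorizes. In our normalization,
$$\mathcal K^{(n)}_\gamma(x;w)=\prod_{k=1}^n\frac{\mathsf v_{k-1}\Gamma(\eta)^k}{\Gamma(k\eta)}\ \prod_{i,j=1}^n\Gamma(\gamma\pm x_i\pm w_j).$$

The next lemma is a version of the results of [Ra1, §10].

**Lemma 1.** Let $m_1,\dots,m_k\in\mathbb Z^d\setminus\{0\}$. Let $D(x)$ be entire and $\mathbb Z^d$-periodic in $x$, and holomorphic in $(\omega,\tau)$. Then
$$\int D(x)\prod_j\Gamma(y_j+m_j\cdot x)\,dx\qquad(\operatorname{Im}y_j>0)$$
continues meromorphically to $(y,\omega,\tau)\in\mathbb C^k\times\mathbb H^2$.

*Proof.* Fix $B>0$ and consider the region $\operatorname{Im}y_j>-B$, $\operatorname{Im}\omega>1/B$, $\operatorname{Im}\tau>1/B$. For each subset of $\{m_j\}$ that lies in an open half-space, choose $v\in\mathbb R^d$ with $m\cdot v>B$ on that subset. Let $B'$ exceed all the numbers $|m_j\cdot v|$.

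Write the integrand as $F/\prod_i(1-X_i)$, with finitely many $X_i$ of the form $p^rq^se(y_j+m_j\cdot x)$, so that $F$ is holomorphic on the region for $|\operatorname{Im}m_j\cdot x|<B'$.

Suppose the exponents $m_j$ in the denominator do not lie in an open half-space. Then some nontrivial monomial $X^n$ with $n_i\ge0$ is independent of $x$. Write $1-X^n=\sum_iQ_i(X)(1-X_i)$ with polynomials $Q_i$. Dividing this identity by $1-X^n$ splits the integrand into terms with fewer $x$-dependent denominators.

After finitely many steps, the exponents in each term lie in an open half-space. Shift the contour of that term by the corresponding $iv$. No pole is crossed when all $\operatorname{Im}y_j>0$, and the shifted integral is holomorphic on the whole region. ∎

The lemma applies to (2) and (3), because $1/\Gamma(x)=\Gamma(\omega+\tau-x)$. If an affine subspace of parameters meets the initial domain, the continued integral is holomorphic at its generic points. This justifies the specializations below, and it suffices to prove identities on a nonempty open subset of such a subspace.

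## 4. Reduction to a scalar function

Put $\langle u,v\rangle=\det(u,v)$ on $\mathbb C^2$, and extend this form multiplicatively to tensor powers. To *contract* a tensor leg with $u$ means to apply $\langle u,\cdot\rangle$ in that leg. The adjoint of $S_\alpha$ is $-S_\alpha$ for $\alpha\ne1$. Hence $\check R(u)$ is self-adjoint and $\hat K(u)^*=\hat K(-u)$.

We use the classical identities
$$\langle\phi(x+y),S_\alpha\phi(x-y)\rangle=d_\alpha\theta_\alpha(x)\theta_\alpha(y),\tag{7}$$
$$\sum_\alpha d_\alpha\prod_{j=1}^4\theta_\alpha(x_j)=2\prod_{j=1}^4\big[\tfrac12(x_1+x_2+x_3+x_4)-x_j\big],\tag{8}$$
$$\phi(x+1)=\sigma^z\phi(x),\qquad\phi(x+\omega)=e(-x/2-\omega/4)\,\sigma^x\phi(x).\tag{9}$$

### Identities for R

By (7) and (8), contracting the first leg of $R(u)\,\phi(x)\otimes\phi(y)$ with $\phi(x+\eta)$ gives
$$\frac{[\eta]}{[u+\eta]}\langle\phi(x+u+\eta),\phi(y)\rangle\,\phi(x-u).$$
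Replacing $x$ by $-x$ gives the contraction with $\phi(x-\eta)$. Comparing these two contractions by means of (7) verifies Baxter's vertex–face relation: with $m=\frac12(x-y+u-\eta)$,
$$R(u)\,\phi(x)\otimes\phi(y)=\frac{[u][m+\eta]}{[u+\eta][m]}\phi(x-\eta)\otimes\phi(y+\eta)+\frac{[\eta][m-u]}{[u+\eta][m]}\phi(y-u)\otimes\phi(x+u).\tag{10}$$
Taking $m=-\eta$ gives
$$\check R(u)\,\phi(x)\otimes\phi(x+u+\eta)=\phi(x+u)\otimes\phi(x+\eta).\tag{11}$$
It also follows from (10) that, for any $v\in\mathbb C^2$, contracting the second leg of $\check R(u)\,v\otimes\phi(y)$ with $\phi(y-u)$ gives
$$\frac{[u]}{[u+\eta]}\langle\phi(y-u-\eta),v\rangle\,\phi(y+\eta).\tag{12}$$

### Identities for K

By (7) and (8),
$$\langle\phi(x+u),\hat K(u;a)\phi(x-u)\rangle=[2u]\chi_a(x),\qquad\chi_a(x):=\big[\tfrac{a_*-x}2\big]\prod_l\big[\tfrac{a_*+x}2-a_l\big].\tag{13}$$
Since $\chi_a(a_*)=0$, the vector $\hat K(u;a)\phi(a_*-u)$ is a multiple of $\phi(a_*+u)$. Its pairing with $\phi(a_*-3u)$ is $[2u][a_*-u]\prod_l[u-a_l]$, again by (7) and (8). Therefore
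$$\hat K(u;a)\phi(a_*-u)=\kappa_a(-u)\phi(a_*+u),\qquad K(u;a)^*\phi(a_*+u)=\phi(a_*-u).\tag{14}$$

Let $h=(m+n\omega)/2$ with $m,n\in\{0,1\}$. Then $\hat K(-h;a)$ is a multiple of the matrix $S_\alpha$ for which $\theta_\alpha(h)=0$. By (9), $\hat K(-h;a)\phi(x-h)$ equals $e(nx/2)\phi(x+h)$ times a factor independent of $x$. Formula (14) determines this factor at $x=-a_*$, and so
$$\hat K(-h;a)\phi(x-h)=\kappa_a(h)\,e\big(n(x+a_*)/2\big)\,\phi(x+h).\tag{15}$$

### The reduction

For arbitrary $\lambda$ put
$$\xi_\lambda(z)=\bigotimes_{j=1}^N\phi(\lambda+(N-j)\eta+z_j),\qquad L_\lambda F=\langle\xi_\lambda,F\rangle,$$
$$C_N(\lambda)=\prod_{j=0}^{N-1}\chi_a\big(-\lambda-(N-1-2j)\eta\big).$$

**Lemma 2.** If $f$ is symmetric, then $\Psi_\lambda[f]$ is $W_0$-invariant and $L_\lambda\Psi_\lambda[f]=C_N(\lambda)f$. If $C_N(\lambda)\ne0$, then $L_\lambda$ is injective on $W_0$-invariant functions.

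*Proof.* By (11) and self-adjointness, every $s\in\mathfrak S_N$ satisfies $\pi(s)\Omega_\lambda=\Omega_\lambda$ and $L_\lambda\pi(s)F=s(L_\lambda F)$. Thus (5) is the sum over $W_0/\mathfrak S_N$ of the translates of an $\mathfrak S_N$-invariant function. It is therefore $W_0$-invariant.

We claim that
$$L_\lambda\pi(\epsilon)\Omega_\lambda=\begin{cases}C_N(\lambda)/\rho(-z)&\text{if }\epsilon=-\mathbf 1:=(-1,\dots,-1),\\0&\text{otherwise.}\end{cases}\tag{16}$$
If $\epsilon\ne-\mathbf 1$, conjugate it by a permutation so that $\epsilon_N=1$. Then $\pi(\epsilon)$ does not affect the last leg, which contributes $\langle\phi(\lambda+z_N),\phi(\lambda+z_N)\rangle=0$.

The function $U_N(z;\lambda)=L_\lambda\pi(-\mathbf1)\Omega_\lambda$ is symmetric, since $-\mathbf 1$ is central. We have
$$-\mathbf1=(s_{N-1}\cdots s_1)\,s_0s_1\cdots s_{N-1}\,(-1,\dots,-1,1).$$
Hence $U_N$ is the pairing of $\xi_\lambda$ with
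$$K^-_1(-z_1)\check R_{12}(-z_1-z_2)\cdots\check R_{N-1,N}(-z_1-z_N)\,\big(F'(z_2,\dots,z_N)\otimes\phi(\lambda-z_1)\big),$$
where $F'=\pi(-\mathbf1)\Omega_{\lambda-\eta}$ on $N-1$ sites. Apply (12) in the legs $N,N-1,\dots,2$, and then (13) in the first leg. This gives
$$U_N(z;\lambda)=\frac{[-2z_1]\,\chi_a(-\lambda-(N-1)\eta)}{\kappa_a(-z_1)}\prod_{j=2}^N\frac{[z_1+z_j]}{[z_1+z_j-\eta]}\;U_{N-1}(z_2,\dots,z_N;\lambda-\eta).$$
Induction proves (16), and hence the formula for $L_\lambda\Psi_\lambda[f]$.

The $2^N$ functionals $F\mapsto\epsilon(L_\lambda\pi(\epsilon)F)$ are linear over the field of meromorphic functions. By (16), their matrix on the vectors $\pi(\epsilon')\Omega_\lambda$ is invertible when $C_N(\lambda)\neq0$. They then form a basis of the dual space. An invariant $F$ with $L_\lambda F=0$ is killed by all of them, so $F=0$. ∎

## 5. The $M$-fold integrals

From now on $\lambda=b_*-\tau/2$. Put $\delta=(\omega-\eta)/2$. The parameters $\beta_l=g_l+c-\gamma$ are
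$$\beta_l=\iota_l\omega-\delta-a_l,\qquad\beta_{3+l}=\iota_l\omega+\tau/2-\delta-b_l.\tag{17}$$
Condition (6) is equivalent to each of
$$\lambda+(N-1)\eta+a_*=2M\eta,\qquad c=\gamma-\tfrac{M-N}2\eta,\qquad\sum\beta_l=\omega+\tau+(N+2-2M)\eta.\tag{18}$$

**Proposition 3.** Assume (6) with $M\ge N$, and let $f(z)=\mathcal S_M(w;\beta)$. Then $F=\Psi_\lambda[f]$ is fixed by $\pi(s_N)$.

*Proof.* We may assume that the parameters are generic subject to (6), that $\eta$, $\beta_l$ and $\gamma-\tau$ lie in $\mathbb H$, and that $w$ is close to $\mathbb R^N$. Then
$$C_N(\lambda)=\prod_{j=0}^{N-1}\Big([(M-j)\eta]\prod_l[a_*-a_l-(M-j)\eta]\Big)\ne0.$$
Write $\Phi(x;w)$ for the integrand of (3). The symbol $\doteq$ means equality up to a nonzero factor independent of $x$ and $z$.

**Step 1: reduction to one scalar identity.** Put $b'=(b_1,-b_2,-b_3)$ and $\lambda'=b'_*-\tau/2$. Note that $\hat K(u;b')=\hat K(u;b)$.

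The function $X=\pi(s_N)F-F$ is fixed by $\pi(s_0),\dots,\pi(s_{N-2})$. Let $X_1$ and $X_2$ be its contractions in the last leg with $\phi(\lambda+z_N)=\phi(b_*+w_N)$ and $\phi(\lambda'+z_N)=\phi(b'_*+w_N)$. These two vectors are independent, so we must show that $X_1=X_2=0$.

The factors of $C_{N-1}(\lambda+\eta)$ and of $C_{N-1}(\lambda-\eta)$ occur in $C_N(\lambda)$. By Lemma 2 on $N-1$ sites, it suffices to prove that $L_{\lambda+\eta}X_1=0$ and $L_{\lambda-\eta}X_2=0$.

By (14), $L_{\lambda+\eta}X_1=C_N(\lambda)(f(s_Nz)-f(z))$. This vanishes because $\mathcal S_M$ is even in $w_N$.

For the second condition put $G=\langle\xi_{\lambda-\eta}(z_1,\dots,z_{N-1})\otimes\phi(\lambda'+z_N),F\rangle$. Formula (14) for $b'$ gives
$$K^+(u)^*\phi(b'_*+u)=\frac{[b_2-u][b_3-u]}{[b_2+u][b_3+u]}\,\phi(b'_*-u).$$
So it remains to prove that
$$[b_2+w_N][b_3+w_N]\,G\quad\text{is even in }w_N.\tag{19}$$

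**Step 2: a recursion for $G$.** For $1\le j\le N$ put $\mu_j=b_2+b_3+(N-j)\eta$ and
$$G_j=\Big\langle\bigotimes_{r<j}\phi(\lambda+(N-r-2)\eta+z_r)\otimes\phi(\lambda'-(N-j)\eta+z_j)\otimes\bigotimes_{r>j}\phi(\lambda+(N-r)\eta+z_r),\ F\Big\rangle.$$
Then $G_N=G$. Put $u=z_{j+1}-z_j$. The relation $F(s_jz)=\check R_{j,j+1}(u)F(z)$, self-adjointness, and (10) with $m=\mu_{j+1}$ give
$$[u+\eta][\mu_{j+1}]\,G_j(s_jz)=[u][\mu_j]\,G_{j+1}(z)+[\eta][\mu_{j+1}-u]\,G_j(z).\tag{20}$$
For any $y$, the same recursion is satisfied by
$$W_j(z;y)=\frac{[z_j-y-\mu_j]}{[z_j-y]}\prod_{r<j}\frac{[z_r-y-\eta]}{[z_r-y]}.$$
Indeed, after the common factors are cancelled, this assertion is the Weierstrass three-term identity.

**Step 3: an integral for $G$.** Put $\lambda_1=\lambda+(N-1)\eta$ and $\lambda_1'=\lambda'-(N-1)\eta$. Contract the legs $2,\dots,N$ of $F$ with the corresponding factors of $\xi_\lambda$. The result is fixed by $\pi(s_0)$, and its pairing with $\phi(\lambda_1+z_1)$ is $C_N(\lambda)f$. By Lemma 2 on one site, it is a constant multiple of
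$$\frac{\kappa_a(z_1)f(s_0z)\,\phi(\lambda_1+z_1)-f(z)\,\hat K(-z_1;a)\phi(\lambda_1-z_1)}{[2z_1]}.$$
Now $f(s_0z)=\mathcal S_M(w+\tau\mathbf e_1;\beta)=\int\Phi\,Y(z_1)\,dx$, where
$$Y(u)=\prod_{i=1}^M\frac{\vartheta(\delta+u\pm x_i)}{\vartheta(\delta-u\pm x_i)}.$$
Hence $G_1\doteq\int\Phi\,H(z_1)\,dx$, with
$$H(u)=\frac1{[2u]}\big\langle\phi(\lambda_1'+u),\ \kappa_a(u)Y(u)\phi(\lambda_1+u)-\hat K(-u;a)\phi(\lambda_1-u)\big\rangle.$$
By (7), there are constants $k_\alpha$ such that
$$H(u)=-\frac{[\mu_1]\,\kappa_a(u)\,[u+b_1-\tau/2]}{[2u]}\,Y(u)+\sum_\alpha k_\alpha\frac{\theta_\alpha(u-\mu_1)}{\theta_\alpha(u)}.$$
We have $Y(u+\omega)=e(2M\eta)Y(u)$ and, by (18), $\lambda_1+a_*=2M\eta$. It follows that
$$H(u+1)=H(u),\qquad H(u+\omega)=e(\mu_1)H(u).$$

At a half-period $h=(m+n\omega)/2$ we have $Y(h)=e(nM\eta)$. By (15), the numerator of $H$ vanishes there. So, for generic $x$, the only poles of $H$ modulo periods are simple poles at $\delta+x_i$ and $\delta-x_i$.

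Since $\mu_1$ is generic, an entire function with the multipliers of $H$ is zero. Therefore
$$H(z_1)\doteq\sum_y\operatorname{Res}_{u=y}H(u)\cdot W_1(z;y),$$
summed over these $2M$ poles. The terms have equal integrals against $\Phi$, by symmetry in $x$. Since $\Phi$ is symmetric in $z$, the recursion (20) now gives
$$G\doteq\int\Phi\cdot\operatorname{Res}_{u=y}H(u)\cdot W_N(z;y)\,dx,\qquad y=x_1+\delta.\tag{21}$$
Put $v=y-\tau/2=x_1+\gamma-\tau$. Using $\vartheta(2y)/[2y]\doteq e(x_1)$, we find
$$\operatorname{Res}_{u=y}H\doteq\kappa_a(y)[v+b_1]E(x),\qquad E(x)=\frac{e(x_1)}{\vartheta(-2x_1)}\prod_{i=2}^M\frac{\vartheta(\eta-x_1\pm x_i)}{\vartheta(-x_1\pm x_i)}.$$
The denominators of $E$ are cancelled by $D_M$. Thus the integrand of (21) is regular for real $x$, which justifies the termwise integration.

**Step 4: the odd part vanishes.** The three-term identity gives
$$\frac{[b_2+t][b_3+t][v+b_2+b_3-t]}{[v-t]}-(t\to-t)=\frac{[2t][b_2+b_3][v+b_2][v+b_3]}{[v\pm t]}.$$
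Apply this with $t=w_N$ in (21). The odd part of the function in (19) is then a constant multiple of $[2w_N]\int\Xi\,dx$, where
$$\Xi=\Phi\,E\,\frac{\kappa_a(y)\kappa_b(v)}{[v\pm w_N]}\prod_{j<N}\frac{[w_j-v-\eta]}{[w_j-v]}.$$
By (17), $a_l+y=x_1-\beta_l+\iota_l\omega$ and $b_l+v=x_1-\beta_{3+l}+\iota_l\omega$. Converting to $\vartheta$ gives
$$\kappa_a(y)\kappa_b(v)\doteq e(-x_1)\prod_{l=1}^6\vartheta(\beta_l-x_1),\qquad[v\pm w_N]\doteq e(-x_1)\,\vartheta(\gamma-\tau\pm w_N+x_1),$$
$$\frac{[w_j-v-\eta]}{[w_j-v]}\doteq\frac{\vartheta(\gamma+w_j-x_1)}{\vartheta(\gamma-\tau-w_j+x_1)}.$$

Put $\Gamma_*(t)=\Gamma(t+x_1)\Gamma(t+\tau-x_1)$. Then
$$\Gamma(t\pm x_1)\,\vartheta(t-x_1)=\Gamma_*(t),\qquad\frac{\Gamma(t\pm x_1)}{\vartheta(t-\tau+x_1)}=\Gamma_*(t-\tau).$$
So the part of $\Xi$ that depends on $x_1$ is
$$e(x_1)\tilde\vartheta(2x_1)\;\Gamma_*(\gamma-\tau\pm w_N)\prod_{l=1}^6\Gamma_*(\beta_l)\prod_{i=2}^M\frac{\Gamma_*(\eta\pm x_i)}{\Gamma_*(\pm x_i)}\prod_{j<N}\Gamma_*(\gamma+w_j)\Gamma_*(\gamma-\tau-w_j).$$
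This is $1$-periodic and holomorphic on the strip $0\le\operatorname{Im}x_1\le\operatorname{Im}\tau$. Indeed, $\Gamma_*(t)$ is holomorphic there when $t\in\mathbb H$, and $1/\Gamma_*(\pm x_i)=\tilde\vartheta(x_1\pm x_i)$.

Under $x_1\mapsto\tau-x_1$ every $\Gamma_*$ is invariant, while $e(x_1)\tilde\vartheta(2x_1)$ changes sign. Cauchy's theorem gives $\int\Xi\,dx_1=-\int\Xi\,dx_1$, so this integral is zero. This proves (19). ∎

## 6. Removing the constraint

### Proof of (d)

Consider $\mathcal I_n$ with $(n-1)\eta+2c+\sum g_l=2\omega+2\tau$, and specialize $w_n=\omega+\tau-c-g_6$. The factors $\Gamma(g_6\pm x_i)$ and $\Gamma(c+w_n\pm x_i)$ cancel, and so does $T_n(x)$. The integral over $x$ is then (E1), with the $2n+4$ parameters
$$g_1,\dots,g_5,\quad c-w_n,\quad\tfrac\eta2+y_j,\quad\tfrac\eta2-y_j\qquad(1\le j<n).$$
The part of its value that depends on $y$ is
$$T_{n-1}(y)\prod_j\Big(\Gamma(c+\tfrac\eta2-w_n\pm y_j)\prod_{l\le5}\Gamma(g_l+\tfrac\eta2\pm y_j)\Big).$$
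Also $1/\Gamma(c+\frac\eta2+w_n\pm y_j)=\Gamma(g_6-\frac\eta2\pm y_j)$. So the specialization of $\mathcal I_n$ equals
$$\mathcal I_{n-1}\big(w_1,\dots,w_{n-1};\ c-\tfrac\eta2,\ (g_1+\tfrac\eta2,\dots,g_5+\tfrac\eta2,g_6-\tfrac\eta2)\big)\tag{22}$$
times a product of gamma functions independent of $w_1,\dots,w_{n-1}$. The new parameters satisfy the same linear relation for $n-1$.

Let $k=M-N$. Start from $n=M$, $c=\gamma$ and $g=(\beta_1,\dots,\beta_5,\beta_6+k\eta)$, which satisfy that relation by (18). Applying (22) $k$ times produces $\mathcal I_N$ with $c=\gamma-k\eta/2$ and $g_l=\beta_l+k\eta/2$. These are the values (4).

On the other hand, by (E3) the starting integral is a multiple of the integral (3) with $M$ variables $w_j$. The successive specializations are
$$w_{M-i}=\omega+\tau-\gamma-\beta_6-(k-i)\eta,\qquad 0\le i<k.$$
In (3), each of them removes one variable $w_j$ and lowers the sixth parameter by $\eta$, by the reflection formula. The result is $\mathcal S_M(w_1,\dots,w_N;\beta)$.

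All these integrals are in their initial domains when $\eta,\beta_1,\dots,\beta_4\in\mathbb H$ and $\beta_5-\omega/2$ are fixed and $\operatorname{Im}\omega$ is large. The proportionality factors are generically finite and nonzero. This proves (d). ∎

### Proof of (a)

Let $\mathcal E$ be either $f(z)-f(s_jz)$ with $0<j<N$, or a component of $\pi(s_N)\Psi-\Psi$. In the second case, multiply it by the denominators $\kappa_a,\kappa_b$ of the K-matrices that occur. By (d) and Proposition 3,
$$\mathcal E=0\quad\text{on each hyperplane }c=\gamma-k\eta/2,\qquad k=0,1,2,\dots\tag{23}$$
We show that $\mathcal E$ vanishes identically.

Fix $\tau,\eta,g_1,\dots,g_4\in\mathbb H$, fix $g_5-\omega/2$, and fix a generic $z$. Put $c=\gamma-t$, and let $\omega$ and $t$ vary. Then $g_6=\omega/2+2t+\text{const}$. By (4), each of $a_l$, $b_l$ and $\lambda$ has the form $m\omega/2+nt+\text{const}$ with $m,n\in\mathbb Z$. For bounded $t$ and large $\operatorname{Im}\omega$, all the integrals in $\mathcal E$ are in their initial domains.

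Each gamma factor of the integrand is of one of two kinds. The first kind has an argument independent of $\omega$ and $t$. The product of these factors is holomorphic at $p=0$, uniformly on the contour. The second kind is $\Gamma(\omega/2+X)$ or its reciprocal, where $X$ is independent of $\omega$ and depends on $t$ through an integer multiple of $t$. For these factors,
$$\Gamma(\omega/2+X)=\exp\sum_{k\ge1}\frac{p^{k/2}\big(e(kX)-q^ke(-kX)\big)}{k(1-p^k)(1-q^k)}.$$
Thus each integral is a convergent power series in $p^{1/2}$ whose coefficients are Laurent polynomials in $e(t)$.

The theta functions in $\mathcal E$ are Laurent series in $p^{1/8}=e(\omega/8)$ with finite principal part. Their coefficients are Laurent polynomials in $e(t/2)$. The remaining denominators are independent of $t$. Therefore
$$\mathcal E=\sum_{n\ge n_0}p^{n/8}\,\mathcal E_n(t),\qquad\mathcal E_n\in\mathbb C[e(t/2),e(-t/2)].$$
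By (23), $\mathcal E_n(k\eta/2)=0$ for all $k\ge0$. The numbers $e(k\eta/4)$ are distinct, since $\eta\in\mathbb H$. Hence every $\mathcal E_n$ is zero. So $\mathcal E$ vanishes on an open set, and therefore identically.

Thus $f$ is symmetric and $\pi(s_N)\Psi=\Psi$. By Lemma 2, $\Psi$ is also $W_0$-invariant, so it solves (1).

Finally, quasi-periodicity of the theta functions gives
$$R(u+\omega)=e(\eta/2)\,\sigma^x_iR(u)\sigma_i^x\quad(i=1,2),\qquad K(u+\omega;a)=e(a_*)\,\sigma^xK(u;a)\sigma^x.$$
It follows that $A_r(z+\omega\mathbf e_j)=\sigma_j^xA_r(z)\sigma_j^x$ for $j\ne r$, with an extra factor $e(\nu)$ when $j=r$. Hence every $\Psi^J$ solves (1). ∎

## 7. Completeness

In this section $\omega$ and $\tau$ are fixed.

**Lemma 4.** For $M\ge N\ge0$, the determinant
$$\Delta_{M,N}(w;\beta)=\det\Big(e(-2M\eta)^{|I\cap J|}\,\mathcal S_M(w+\tau\mathbf e_I+\omega\mathbf e_J;\beta)\Big)_{I,J\subseteq\{1,\dots,N\}}$$
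does not vanish identically on the hyperplane $\sum\beta_l=\omega+\tau+(N+2-2M)\eta$.

*Proof.* For $N=0$ this follows from (E2). For $N\ge1$ we use induction and study the locus $t=0$, where $t=\gamma+w_N+\beta_1$. Write $w'=(w_1,\dots,w_{N-1})$. Let $\beta^+$ and $\beta^-$ be obtained from $\beta$ by replacing $\beta_1$ by $\beta_1+\eta$ and $\beta_1-\eta$, respectively.

*Entries with $N\in I\cup J$.* Here $w_N$ is shifted by some $s\in\{\tau,\omega,\omega+\tau\}$. At $t=0$,
$$\gamma+w_N+s=s-\beta_1,\qquad\gamma-w_N-s=\omega+\tau-s+\beta_1-\eta.$$
Both lie in $\mathbb H$ when $0<\operatorname{Im}\eta<\operatorname{Im}\beta_1$ are small. So the locus $t=0$ meets the initial domain of each such entry, and the entry is holomorphic at generic points of the locus. For $s=\omega+\tau$, the reflection formula gives
$$\mathcal S_M(w',w_N+\omega+\tau;\beta)\big|_{t=0}=\mathcal S_M(w';\beta^-).\tag{24}$$

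*Entries with $N\notin I\cup J$.* We claim that
$$\lim_{t\to0}t\,\mathcal S_M(w;\beta)=B\prod_{j<N}\Gamma(\gamma\pm w_j\pm\beta_1)\;\mathcal S_{M-1}(w';\beta^+),\tag{25}$$
where $B$ is a nonzero constant times $\Gamma(2\gamma)\Gamma(2\gamma+2\beta_1)\prod_{l\ge2}\Gamma(\beta_l\pm\beta_1)$.

To prove this, start in the initial domain with $t$ small and $\beta_1$ near a generic real number. The poles near the real axis are at $\beta_1$, $\beta_1-t$ and their negatives. Move every contour across $\beta_1$ and $-\beta_1$. The integral over the new contours is holomorphic at $t=0$.

Once a residue has been taken in one variable, the factor $1/\Gamma(\pm\beta_1\pm x_j)$ removes these two poles in all the other variables. So there are $2M$ equal residue terms. Each is $\Gamma(t)$ times a function holomorphic at $t=0$. At $t=0$, their integrands simplify by
$$\frac{\Gamma(\eta\pm\beta_1\pm x)}{\Gamma(\pm\beta_1\pm x)}\,\Gamma(\beta_1\pm x)\Gamma(-\beta_1\pm x)\Gamma(2\gamma+\beta_1\pm x)=\Gamma(\beta_1+\eta\pm x).$$
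This proves (25).

The function $h(u)=\Gamma(\gamma\pm u\pm\beta_1)$ satisfies
$$h(u+\omega+\tau)h(u)=e(2\eta)\,h(u+\omega)h(u+\tau).$$
Consequently, up to row and column factors, the product in (25) changes $e(-2M\eta)^{|I\cap J|}$ into $e(-2(M-1)\eta)^{|I\cap J|}$.

Now multiply the rows with $N\notin I$ by $t$, and let $t\to0$. The matrix becomes block triangular. By (24) and (25), its determinant is a generically nonzero multiple of
$$\Delta_{M-1,N-1}(w';\beta^+)\,\Delta_{M,N-1}(w';\beta^-).$$
The arguments of both factors range over the required hyperplanes. Neither factor vanishes identically, by induction. ∎

### Proof of (b)

Suppose that $\sum_Jc_J(z)\Psi^J(z)=0$ with meromorphic $c_J$, not all zero. Applying the transport operators gives $\sum_Jc_J(z)\Psi^J(z+\tau\mathbf e_I)=0$ for every $I$. By (9) and Lemma 2,
$$L_\lambda\Psi^J=B_J\,C_N(\lambda)\prod_{j\in J}e(z_j/2-\nu z_j/\tau)\;\mathcal I_N(w+\omega\mathbf e_J;c,g),$$
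with $B_J\ne0$ independent of $z$. Pair the relation for $I$ with $\xi_\lambda(z+\tau\mathbf e_I)$. If $C_N(\lambda)\ne0$, we obtain
$$\det\Big(e(\tau/2-\nu)^{|I\cap J|}\,\mathcal I_N(w+\tau\mathbf e_I+\omega\mathbf e_J;c,g)\Big)_{I,J}=0.$$
On the hyperplane (6) with $M=N$ we have $c=\gamma$ and $\nu=\tau/2+2N\eta$. There, by (E3), this determinant is a generically nonzero multiple of $\Delta_{N,N}$. By Lemma 4 it does not vanish identically.

Hence $\det(\Psi^J)_J$ is a nonzero meromorphic function of $(z,\eta,a,b)$. Let $Z$ be the set of parameters whose entire $z$-fibre lies in the zero set of this determinant or in the polar set of some $\Psi^J$. This is a proper analytic subset. Outside $Z$, every meromorphic solution is a unique meromorphic combination of the $\Psi^J$, and (1) forces the coefficients to be periodic. ∎

### Proof of (c)

Let $t$ be a coordinate on the line that vanishes at the given point. The operators $A_r$ are regular and invertible at $t=0$ for generic $z$. Multiply the $\Psi^J$ by powers of $t$ to make them regular along $t=0$.

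If their determinant vanishes at $t=0$, their values there are linearly dependent solutions. Take a shortest relation among these values, with one coefficient equal to $1$. Shifting it by $\tau\mathbf e_r$, using (1) and subtracting shows that its coefficients are periodic.

Form the same combination of the $t$-dependent solutions, divide it by $t$, and use it to replace the solution whose coefficient is $1$. The new solutions are still regular, and the order of vanishing of their determinant has dropped by one.

After finitely many steps we obtain a basis at $t=0$. Its members are finite combinations of Laurent coefficients of the $\Psi^J$, with periodic coefficients. ∎

## 8. The six-vertex model with non-diagonal K-matrices

As $p\to0$, $R(u)$ tends to the R-matrix of [RSV1] built from the function $\sin\pi u$. The general three-parameter K-matrix for it is
$$K_0(u;a)=\frac{e(u/2)\sin2\pi u}{2\sin\pi(a_1+u)\sin\pi(a_3+u)}\Big(\frac{\sin\pi a_1\sin\pi a_3}{\sin\pi u}+i\,\frac{\cos\pi a_1\cos\pi a_3}{\cos\pi u}\sigma^z+\sin(\pi a_2)\sigma^x+\cos(\pi a_2)\sigma^y\Big).$$
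Put $\Gamma_0(x)=1/(e(x);q)_\infty$ and $4c=\frac52\tau+(N-1)\eta-a_*-b_*$. Define $\mathcal I^0_N$ by (2), with $\Gamma$ replaced by $\Gamma_0$ everywhere and the product over $l$ replaced by
$$\frac{\Gamma_0(\frac\tau2-c-a_3\pm x_i)\,\Gamma_0(\tau-c-b_1\pm x_i)\,\Gamma_0(\tau-c-b_3\pm x_i)}{\Gamma_0(\frac\tau2+c+a_1\pm x_i)}.$$

**Corollary.** Take the six-vertex R-matrix, $K^-(u)=K_0(u;a)$ and $K^+(u)=e(u)\sigma^xK_0(u;b)\sigma^x$. Then (5), with
$$\phi(x)=(e(-x),e(-x/2))^T,\qquad\lambda=b_*-\tau/2,\qquad f(z)=\mathcal I_N^0(w),$$
solves (1). This solution is nonzero for generic parameters.

*Proof.* In the Theorem, replace $a$ by $a+(0,\omega/2,0)$ and $b$ by $b+(\omega,\omega/2,0)$, and let $\operatorname{Im}\omega\to\infty$. The theta series show that the K-matrices tend to the stated ones, and that
$$p^{1/2}\phi(x+3\omega/2)\to(e(-x),e(-x/2))^T.$$
Moreover,
$$\Gamma(x)\to\Gamma_0(x),\qquad\Gamma(x+\omega/2)\to1,\qquad\Gamma(x+\omega)\to1/\Gamma_0(\tau-x).$$
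Consider the open set where $\eta$, $\frac\tau2-c-a_3$, $\tau-c-b_1$ and $\tau-c-b_3$ lie in $\mathbb H$ and $\operatorname{Im}c$ is sufficiently large. There the integrands converge uniformly. So $p^{N/2}\Psi$ converges to the stated function, and (1) passes to the limit. The proof of Lemma 1 also applies at $p=0$, and it extends the identity meromorphically.

Each factor $p\,\chi_a$ of $p^NC_N(\lambda)$ has a generically nonzero limit. The integrand of $\mathcal I_N^0$ is positive almost everywhere for purely imaginary parameters and real $w$. The identity $L_\lambda\Psi=C_N(\lambda)f$ therefore shows that the limit is not identically zero. ∎
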